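\documentclass[a4paper,final]{scrartcl}

\usepackage{lmodern}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}
\newcommand{\A}{\mathcal{A}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\per}{\operatorname{per}}
\newcommand{\abs}[1]{\lvert #1\rvert}

\begin{document}

\title{Sharp State Complexity Bounds for Lexicographically Smallest Words and Successors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  \noindent
  {\sffamily\normalsize\bfseries{Abstract.}} \
  Let $L$ be recognized by a DFA with $n$ states over an ordered alphabet, and let $S(L)$ consist of the smallest word of $L$ of each length.
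  Fleischer and Shallit showed that automata for $S(L)$ and transducers for the successor function of $L$ both have worst-case size $2^{\Theta(\sqrt{n\log n})}$.
  We prove that the worst case is $(1+o(1))\,n\,g(n)$ states for a DFA recognizing $S(L)$ and $(1+o(1))\,n^2g(n)$ states for a transducer computing successors, where $g$ is Landau's function.
  The first bound remains valid if $L$ is given by an NFA, and both bounds are attained up to a constant factor over a binary alphabet.
  We also show that nondeterminism helps with recognizing $S(L)$, but only slightly: $o(n\,g(n))$ states always suffice, and $n\,g(n)\,e^{-\Oh(\sqrt{\log n})}$ states can be necessary.
\end{abstract}

\section{Introduction}

A language over an ordered alphabet can be listed by sorting its words first by length and then lexicographically.
Two operations underlie such a listing: finding the smallest word of a given length, and passing from a word to the next one.
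For a regular language $L$, both can be carried out by finite-state devices.
The set $S(L)$ of smallest words of each length is regular~\cite{Sakarovitch83,Shallit94}.
The successor function is realized by a transducer, as shown by Frougny~\cite{Frougny97} and in a sharper form by Angrand and Sakarovitch~\cite{AngrandS10}.

Fleischer and Shallit~\cite{FS20} asked how large these devices must be when $L$ has a DFA with $n$ states.
They obtained the answer $2^{\Theta(\sqrt{n\log n})}$ for a DFA or an NFA recognizing $S(L)$, and also for an unambiguous transducer computing successors.
Their lower bound for transducers uses an alphabet that grows with $n$.
These results leave the constant in the exponent undetermined, and we know of no later improvement.

In this work, we replace these estimates by asymptotic formulas.
They involve Landau's function $g(n)=e^{(1+o(1))\sqrt{n\log n}}$, the largest order of a permutation of $n$ elements.
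\begin{enumerate}
  \item A DFA for $S(L)$ needs $(1+o(1))\,n\,g(n)$ states in the worst case, whether $L$ is given by a DFA or by an NFA with $n$ states.
  \item A transducer computing successors needs $(1+o(1))\,n^2g(n)$ states in the worst case, whether or not it is required to be unambiguous.
\end{enumerate}
Here the worst case is taken over all alphabets.
For each fixed alphabet with at least two letters, we obtain $\Theta(n\,g(n))$ and $\Theta(n^2g(n))$, but we do not determine the leading constants.

At this level of precision, deterministic and nondeterministic automata for $S(L)$ behave differently.
We prove that the worst case for NFA is $o(n\,g(n))$ and at least $n\,g(n)\,e^{-\Oh(\sqrt{\log n})}$.
These two bounds rest on Szemer\'edi's regularity lemma and on Behrend's progression-free sets, as do the classical bounds for the problem of Ruzsa and Szemer\'edi~\cite{RuzsaS78} on induced matchings.
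We leave the gap between them open.

The results on $S(L)$ come from a description of the runs of smallest words in Section~\ref{sec:smallest}.
It combines the exchange argument of~\cite[Lemma~1]{FS20} with a subgraph that plays the role of the critical graph in max-plus algebra.
Our transducer guesses and verifies the successor as in~\cite{FS20}, but replaces the product of automata used there by one counter.
The counter tells it which states accept a word of the remaining length, information that also drives the enumeration algorithm of Ackerman and Shallit~\cite{AckermanS09}.
The lower bounds start from cycles of coprime lengths, as in~\cite{Chrobak86,FS20}.
The lower bound for binary transducers also adapts a construction of Alon, Moitra and Sudakov~\cite{AlonMS13}.

\section{Preliminaries}

Logarithms are natural unless a base is given.
In asymptotic statements, $n$ is assumed to be sufficiently large.
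Intervals such as $[0,M)$ consist of integers.

\paragraph{Ordered Words and Languages.}
Two words of equal length, finite or infinite, are compared at the first position where they differ.
Of two finite words of different lengths, the shorter one is smaller.
We write $w[m]$ for the prefix of $w$ of length $m$, and $y^\omega$ for $yyy\cdots$.
The set $S(L)$ contains the smallest word of $L$ of each length that occurs in $L$, and $B(L)$ contains the largest.
The \emph{$L$-successor} of a word $u\in\Sigma^*$ is the smallest $v\in L$ with $v>u$, if there is one.

\paragraph{Finite Automata and Transducers.}
We use the models of~\cite{FS20}.
Automata have one initial state, DFA are complete, and $q\cdot w$ is the state that a DFA reaches from $q$ on reading $w$.
In our DFA, unspecified transitions lead to a rejecting \emph{dead state}, and unreachable states are added if there are fewer than $n$ states.

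Each transition of a \emph{transducer} reads at most one letter and writes at most one letter.
A transducer is \emph{unambiguous} if no input has two accepting runs.
It \emph{computes $L$-successors} if the input-output pairs of its accepting runs are exactly the pairs $(u,v)$ in which $v$ is the $L$-successor of $u$.
Our lower bounds remain valid if pairs with $u\notin L$ may be omitted.
If $L$ has a DFA with $n$ states, all these pairs satisfy
\begin{equation}\label{eq:gap}
  \abs{u}\le\abs{v}\le\abs{u}+n,
\end{equation}
since a longer word $v$ could be shortened by removing a cycle from its run.

\paragraph{Landau's Function.}
Let $g(n)$ be the largest least common multiple of positive integers with sum at most $n$.
The \emph{weight} of a positive integer is the sum of the prime powers in its factorization, and $g(n)$ is the largest integer of weight at most $n$.
Throughout the paper, we put
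\[
  \lambda=\sqrt{n\log n}\qquad\text{and}\qquad\rho=\sqrt{n/\log n},
\]
so that $\lambda\rho=n$.
Landau~\cite{Landau03} proved that $\log g(n)\sim\lambda$.
Nicolas proved that the largest prime factor of $g(n)$ is $(1+o(1))\lambda$~\cite{Nicolas69} and that $g(n+1)\sim g(n)$~\cite{Nicolas70}.

\begin{lemma}\label{lem:landau}
  Write $g(n)=d_1\cdots d_k$ as a product of powers of distinct primes.
  \begin{enumerate}[label=(\alph*)]
    \item We have $\sum_i d_i\sim n$, $\max_i d_i=o(n)$ and $k=\Oh(\rho)$.
    \item At least $\rho/2$ of the $d_i$ are primes of size at least $\lambda/3$.
    \item For every constant $C$, we have $g(n-\lceil C\rho\rceil)=\Omega(g(n))$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  The first two claims of (a) follow from Landau's estimate, because $g(n)\le g(\sum_i d_i)$ and $g(n)\le n\,g(n-d_i)$.
  The third follows from the bound on the largest prime factor.

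  For (b), the factors below $\lambda/3$ contribute at most $(1+o(1))\lambda/3$ to $\log g(n)$, by the prime number theorem.
  The factors that are not prime contribute at most $\pi(\sqrt n)\log n=o(\lambda)$.
  The others therefore contribute at least $(2/3-o(1))\lambda$, and each of them contributes at most $\log n$.

  For (c), let $p$ be the largest prime factor of $g(n)$ and let $\Delta=p/(10\log p)\sim\rho/5$.
  It suffices to show that $g(n-\lceil\Delta\rceil)\ge g(n)/3$, since this can be applied a bounded number of times.
  Put $y=\sqrt{(p-\Delta)/2}$ and $h=\lceil2\log p\rceil$.
  By the prime number theorem in the form $\pi(t)=\operatorname{li}(t)+\Oh(t/\log^4t)$, each of the intervals $U=[y-y/(100\log p),\,y]$ and $V=(p,\,p+\Delta]$ contains more than $2h$ primes.

  Suppose that $r^2$ divides $g(n)$ for $2h$ primes $r\in U$.
  Divide $g(n)$ by these primes and by $p$, and multiply it by $h$ primes from $V$.
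  The number grows by a factor of at least $p^{h-1}/y^{2h}\ge2^h/p>1$.
  Division by $r$ lowers the weight by at least $r^2-r\ge p/2-\Delta$, and division by $p$ lowers it by at least $p$.
  So the weight changes by at most
  \[
    h(p+\Delta)-2h(p/2-\Delta)-p=3h\Delta-p<0,
  \]
  which contradicts the maximality of $g(n)$.
  Hence there are distinct primes $r,r'\in U$ whose squares do not divide $g(n)$.
  The integer $g(n)rr'/p$ is at least $g(n)/3$, and its weight is at most $n+2y^2-p=n-\Delta$.
\end{proof}

\paragraph{Long Paths in Graphs.}
Paths may repeat vertices.
A \emph{cycle} is a nonempty closed path with no other repetition.
A \emph{component} of a directed graph is a strongly connected component.
If it contains a cycle, its \emph{period} $d$ is the greatest common divisor of its cycle lengths, and each of its vertices lies on closed paths of all large lengths divisible by $d$.
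Let $\per(G)$ be the least common multiple of the periods of the components of $G$.
If $G$ has $n$ vertices, then the periods sum to at most $n$, so $\per(G)\le g(n)$.

\begin{lemma}\label{lem:paths}
  Let $p$ and $q$ be vertices of a directed graph $G$ with $n$ vertices, and let $m\ge n^2$.
  \begin{enumerate}[label=(\alph*)]
    \item There is a path of length $m$ from $p$ to $q$ if and only if there is one of length $m+\per(G)$.
    \item Suppose that $p$ lies on a closed path of length $c\ge1$ and that some path from $p$ to $q$ has length congruent to $m$ modulo $c$. Then some path from $p$ to $q$ has length $m$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  Part (a) is the classical theorem that the powers of a Boolean $n\times n$ matrix have period $\per(G)$ from the exponent $(n-1)^2+1$ on~\cite{Schwarz70,Kim82}.
  In (b), there is a path of length $m+jc\per(G)$ for large $j$, and (a) applies.
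\end{proof}

\section{The State Complexity of $S(L)$}
\label{sec:smallest}

For the upper bounds, fix an NFA $\A$ with $n\ge2$ states that recognizes $L$.
Call a transition \emph{internal} if both of its ends lie in the same component.
For a state $p$ on a cycle, let $\omega(p)$ be the smallest label of an infinite path of internal transitions starting in $p$.
It exists by K\H{o}nig's lemma.
Every internal transition $p\xrightarrow{a}q$ satisfies $\omega(p)\le a\,\omega(q)$, and we call it \emph{tight} if equality holds.

Every state on a cycle has an outgoing tight transition.
A tight path of length $m$ from $p$ to $q$ has the label $\omega(p)[m]$, and $\omega(p)=\omega(p)[m]\,\omega(q)$.
Let $G$ be the graph formed by all states and the tight transitions, and put
\[
  P=\per(G)\le g(n),\qquad T=3n^3,\qquad J=T+n^2.
\]

\begin{lemma}\label{lem:omega}
  If $\omega(p)[n]=\omega(q)[n]$, then $\omega(p)=\omega(q)$.
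  Moreover, every $\omega(p)$ has the form $\omega(p)[n^2]\,y^\omega$ with $\abs{y}=P$.
\end{lemma}
\begin{proof}
  The set of words $\omega(p)$ has at most $n$ elements and is closed under deleting the first letter.
  So for some $j<n$, these words have equally many prefixes of lengths $j$ and $j+1$.
  Then any $j$ consecutive letters determine the next one, which proves the first claim.
  For the second, follow a tight path of length $n^2$ from $p$ to some state $q$.
  By Lemma~\ref{lem:paths}(a), there is also such a path of length $n^2+P$.
  Hence $\omega(q)=y\,\omega(q)$ with $\abs{y}=P$.
\end{proof}

An accepting run is \emph{normal} if all its transitions, except possibly the first $T$ and the last~$T$, are tight.

\begin{lemma}\label{lem:normal}
  Every word $w\in S(L)$ has a normal run.
\end{lemma}
\begin{proof}
  Take any accepting run of $w$.
  Consider a transition $p\xrightarrow{a}q$ such that it and the next $n$ transitions are internal, and at least $n^2$ further transitions follow.
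  We claim that it is tight.
  Let $v$ be the label of the next $n$ transitions, so that $v\ge\omega(q)[n]$.
  If $\omega(p)<a\,\omega(q)$, then Lemma~\ref{lem:omega} gives $\omega(p)[n+1]<av$.
  Follow a tight path of length $n+1$ from $p$ to some state $p'$, and choose a path of some length $h$ from $p'$ back to $p$.
  Let $m$ be the length of the part of the run from $p$ on.
  Then $p'$ lies on a closed path of length $n+1+h$, and it reaches a final state in $h+m$ steps.
  By Lemma~\ref{lem:paths}(b), it also reaches that state in $m-n-1\ge n^2$ steps.
  This produces a word of $L$ of length $\abs{w}$ that is smaller than $w$, which proves the claim.

  The run visits at most $n$ components.
  It therefore consists of at most $n$ tight paths and at most $(n-1)+n^2+(n^2+n)\le3n^2$ other transitions.
  Suppose that two of these tight paths have length at least $3n^2$.
  Within its first $n$ steps, each of them reaches a tight cycle, and we call the lengths of these cycles $c,c'\le n$.
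  By Lemma~\ref{lem:paths}(b) for $G$, we can reroute each of the two paths so that it goes around its cycle $n$ times in a row, keeping its ends and its length.
  This does not change the labels.

  We now have $w=xuyvz$, where $u$ and $v$ are read on closed parts of the two paths and $\abs{u}=\abs{v}=cc'$.
  Both $xuuyz$ and $xyvvz$ belong to $L$ and have length $\abs{w}$.
  As in~\cite[Lemma~1]{FS20}, the minimality of $w$ gives $uy\ge yv$ and $yv\ge uy$.
  Thus $w=xuuyz$, and we obtain a run of $w$ in which the earlier tight path is longer and the later one is shorter.
  The list of path lengths increases lexicographically, so this can happen only finitely often.
  In the end, at most $(n-1)3n^2+3n^2=T$ transitions lie outside the longest tight path.
\end{proof}

It follows that all long words of $S(L)$ can be pumped with the common period $P$.

\begin{lemma}\label{lem:pump}
  For every word $x$ of length $J$, there is a word $y_x$ of length $P$ such that the following hold whenever $\abs{z}\ge T$.
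  \begin{enumerate}[label=(\alph*)]
    \item If $xz\in S(L)$, then every normal run of $xz$ is, after $x$, in a state $q$ with $\omega(q)=y_x^\omega$.
      In particular, $z$ without its last $T$ letters is a prefix of $y_x^\omega$.
    \item We have $xz\in S(L)$ if and only if $xy_xz\in S(L)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If $x$ ends with $\omega(p)[n^2]$ for some $p$, then $x$ determines $\omega(p)$ by Lemma~\ref{lem:omega}, and we define $y_x$ by $\omega(p)=\omega(p)[n^2]\,y_x^\omega$.
  Otherwise, $y_x$ is arbitrary.
  This gives (a).

  For $m\ge n^2$, consider the accepting runs that read a word $x'$ of length $T$, follow a tight path of length $m$ from some state $p$, and read a word $z'$ of length $T$.
  Let $C_m$ be the set of the resulting triples $(x',\omega(p),z')$.
  Each triple gives a word $x'\,\omega(p)[m]\,z'$ of $L$.
  By Lemma~\ref{lem:normal}, the smallest word of $L$ of length $2T+m$, if there is one, arises in this way.
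  By Lemma~\ref{lem:omega}, these words are ordered as their triples are ordered lexicographically.
  Since $C_m=C_{m+P}$ by Lemma~\ref{lem:paths}(a), the smallest words of lengths $2T+m$ and $2T+m+P$ either both fail to exist or come from the same triple.
  In the latter case they have the form $xz$ and $xy_xz$.
\end{proof}

\begin{theorem}\label{thm:dfa-upper}
  If $L$ is recognized by an NFA with $n\ge2$ states, then $S(L)$ is recognized by a DFA with at most $n\,g(n)+7n^4$ states.
\end{theorem}
\begin{proof}
  Suppose that $uv\in S(L)$ has an accepting run that is in the state $q$ after $u$.
  Then $u$ is the smallest word of its length that leads to $q$, and $v$ is the smallest word of its length that is accepted from $q$.
  Hence the words of $S(L)$ have at most $n$ prefixes and at most $n$ suffixes of each length.

  By Lemma~\ref{lem:pump}, a prefix of length at least $J+P+T$ has the form $xy_xv$ with $\abs{v}\ge T$, and it has the same left quotient of $S(L)$ as $xv$.
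  So $S(L)$ has at most $n(J+P+T)$ nonempty left quotients, and at most $n\,g(n)+7n^4$ in total.
\end{proof}

Our lower bounds for $S(L)$ use automata of the following kind.
Let $d_1,\dots,d_k\ge2$ be pairwise coprime, and let $X_i\subseteq\Z_{d_i}$.
A \emph{cycle automaton} is a DFA, over an alphabet containing two letters $0<1$, that consists of \emph{auxiliary states}, a dead state, and the states $(i,j)$ with $j\in\Z_{d_i}$, which form \emph{cycle $i$}.
From $(i,j)$, exactly one letter avoids the dead state, and it leads to $(i,j+1)$.
This letter is $0$ if $j=0$, and $1$ otherwise.
The final states are the $(i,j)$ with $j\in X_i$.
When discussing a cycle automaton, we write $P=d_1\cdots d_k$.

An \emph{entry} from an auxiliary state is a word $u$ that leads through auxiliary states to some $(i,j)$.
Its \emph{phase} is $e=\abs{u}-j\in\Z_{d_i}$.
For each $\ell\ge\abs{u}$, exactly one word of length $\ell$ begins with $u$ and avoids the dead state.
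This \emph{continuation} of $u$ ends in $(i,\ell-e)$.
We say that $u$ \emph{covers} $\ell$ if $\ell-e\in X_i$.
No entry is a prefix of another, and we order the entries by their first differing letter.
For large $\ell$, the continuation of an entry is then the smallest accepted word of length $\ell$ exactly if this entry covers $\ell$ and no earlier entry does.

\begin{lemma}\label{lem:entries}
  Let $L$ be recognized by a cycle automaton with $X_i=\{0\}$ for all $i$, and let $D\ge1$.
  Suppose that the first $N$ entries from the initial state lead into the cycles $i_1,\dots,i_N$, where
  \begin{enumerate}[label=(\roman*)]
    \item $i_j=j$ for $j\le k$, and $i_j\ne i_{j+1}$ for $j<N$,
    \item each $i$ occurs fewer than $d_i$ times, and
    \item the entries into cycle $i$ have the phases $0,D,2D,\dots$ in this order, and $D$ is coprime to $d_i$ if there is more than one.
  \end{enumerate}
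  Then every DFA for $S(L)$ has at least $(N-k)P$ states.
\end{lemma}
\begin{proof}
  For $k<j\le N$, let $W_j\subseteq\Z_P$ be the set of residues covered by entry $j$ and by no earlier entry.
  By the Chinese remainder theorem, $W_j$ is a product of sets $W_{j,i}\subseteq\Z_{d_i}$.
  The factor with $i=i_j$ is a singleton.
  Every other factor is nonempty and is the complement of a set $\{0,D,\dots,hD\}$ with $h\ge0$.
  No factor is fixed by a nonzero translation, so $W_j$ has $P$ distinct translates.

  For $j<j'$, the sets $W_j$ and $W_{j'}$ are not translates of each other, because some pair of corresponding factors differs in size.
  Indeed, if $i=i_{j'}\ne i_j$, then $W_{j,i}$ contains the phase of entry $j'$ and a residue that none of the $N$ entries covers, while $\abs{W_{j',i}}=1$.
  If $i_{j'}=i_j$, then $j+1<j'$ and $\abs{W_{j',i}}<\abs{W_{j,i}}$ for $i=i_{j+1}$.

  Let $u$ be a long continuation of entry $j$.
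  The lengths occurring in $u^{-1}S(L)$ are the integers $m\ge0$ whose residue lies in $W_j-\abs{u}$.
  Varying $j$ and $\abs{u}$ gives $(N-k)P$ distinct quotients.
\end{proof}

Over a binary alphabet, we need room for $\Oh(\rho)$ auxiliary states.
We fix a large constant $C$ and call the prime power factors $d_1,\dots,d_k$ of $g(n-\lceil C\rho\rceil)$ the \emph{standard moduli}.
Let $I$ be the set of all $i$ such that $d_i$ is a prime of size at least $\lambda/4$.
By Lemma~\ref{lem:landau},
\[
  P=\Omega(g(n))\qquad\text{and}\qquad\rho/3\le\abs{I}\le k=\Oh(\rho).
\]
The constant in $\Oh(\rho)$ does not depend on $C$, and neither do the constants in our counts of auxiliary states below.
So $C$ can be chosen such that all our automata have at most $n$ states.

\begin{theorem}\label{thm:dfa-lower}
  There are DFA with $n$ states and at most $n$ letters for which every DFA recognizing $S(L)$ has at least $(1-o(1))\,n\,g(n)$ states.
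  There are DFA with $n$ states and two letters for which it has $\Omega(n\,g(n))$ states.
\end{theorem}
\begin{proof}
  For the first claim, let $d_1<\dots<d_k$ be the prime power factors of $g(n-2)$.
  For $h=0,1,\dots,d_{k-1}-2$ in turn, list all $i$ with $d_i\ge h+2$ in increasing order.
  This gives a sequence $i_1,\dots,i_N$ that satisfies (i) and (ii).
  Use $N$ letters and one auxiliary state, from which the $j$-th letter enters cycle $i_j$ with the phase required for $D=1$.
  By Lemma~\ref{lem:landau}(a), we have $N-k\ge\sum_id_i-d_k-2k\sim n$.
  Also $P=g(n-2)\sim g(n)$, so Lemma~\ref{lem:entries} proves the claim.

  For the second claim, take the standard moduli and $D=\abs{I}$.
  Since $D<\lambda/4$, it is coprime to $d_i$ for all $i\in I$.
  The auxiliary states are $s_1,\dots,s_k,t_1,\dots,t_D$, with $s_1$ initial.
  The letter $1$ leads from each of them to the next, and from $t_D$ back to $t_1$.
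  The letter $0$ leads from $s_i$ into cycle $i$, and from $t_j$ into the $j$-th cycle of $I$.
  The entries are $0,10,110,\dots$ in this order.
  Choose the targets such that the first $k$ entries have phase $0$ and the next $D$ have phase $D$.
  In the $h$-th pass through $t_1,\dots,t_D$, the phase is then $hD$.
  Lemma~\ref{lem:entries} applies to the first $\lfloor\lambda/4\rfloor-2$ passes, and $N-k=\Omega(\lambda\rho)=\Omega(n)$.
\end{proof}

We turn to nondeterministic automata for $S(L)$.
A DFA has to remember how a long word began, whereas an NFA may instead guess how it will end.
The saving comes from the next lemma, whose proof adapts the argument of Ruzsa and Szemer\'edi~\cite{RuzsaS78}.

\begin{lemma}\label{lem:rs}
  For every $\epsilon>0$, there is a $d_0$ such that the following holds for $d\ge d_0$.
  If $e_1,\dots,e_N,f_1,\dots,f_N\in\Z_d$, the $f_j$ are distinct, and $e_i+f_l\ne e_j+f_j$ for all $i<j$ and all $l$, then $N\le\epsilon d$.
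\end{lemma}
\begin{proof}
  Put $r_j=e_j+f_j$.
  The hypothesis implies that the $e_j$ are distinct and that the $r_j$ are distinct.
  Form a bipartite graph on two copies of $\Z_d$ by joining $a$ on the left to $b$ on the right if $b-a\in\{f_1,\dots,f_N\}$.
  Its edges are partitioned into the $d$ matchings $M_t=\{(e_j+t,r_j+t)\mid1\le j\le N\}$.
  For $i<j$, there is no edge from $e_i+t$ to $r_j+t$.

  Let $\eta=\epsilon/4$.
  Apply the regularity lemma~\cite{Szemeredi78} and discard the irregular and the sparse pairs.
  This partitions each side into at most $K=K(\eta)$ clusters such that all but $\eta d^2$ edges are \emph{good} in the following sense: if the edge joins the clusters $U$ and $W$, then there is an edge between any $U'\subseteq U$ and $W'\subseteq W$ with $\abs{U'}\ge\eta\abs{U}$ and $\abs{W'}\ge\eta\abs{W}$.
  Choose $t$ such that at most $\eta d$ edges of $M_t$ are not good.

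  In each left cluster $U$, mark the $\lceil\eta\abs{U}\rceil$ vertices $e_j+t$ with the smallest indices $j$, or all vertices $e_j+t$ if there are fewer.
  In the right clusters, mark the vertices $r_j+t$ with the largest indices in the same way.
  At most $2\eta d+2K$ vertices are marked.
  If $N>3\eta d+2K$, then some good edge $(e_j+t,r_j+t)$ has two unmarked ends.
  The marked sets of its two clusters are then joined by an edge $(e_i+t,r_l+t)$ with $i<j<l$, which is impossible.
  Hence $N\le3\eta d+2K\le\epsilon d$ for large $d$.
\end{proof}

\begin{theorem}\label{thm:nfa-upper}
  If $L$ is recognized by an NFA with $n$ states, then $S(L)$ is recognized by an NFA with $o(n\,g(n))$ states, uniformly in $L$ and in the alphabet.
\end{theorem}
\begin{proof}
  We return to the notation of Lemmas~\ref{lem:omega} to~\ref{lem:pump}.
  Write each word of $S(L)$ of length at least $2J$ as $xvz$ with $\abs{x}=\abs{z}=J$, and call $x$ its \emph{head} and $z$ its \emph{tail}.
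  There are at most $n$ heads and $n$ tails, by the proof of Theorem~\ref{thm:dfa-upper}.
  The pairs $(x,z)$ that occur are the edges of a bipartite graph.
  Fix a maximum matching in this graph, and let $\nu\le n$ be its size.

  We first construct an NFA with $2\nu P+\Oh(n^4)$ states.
  The middle part $v$ is a prefix of $y_x^\omega$.
  After $xv$, a normal run is in a state $q$ such that $\omega(q)$ is a shift of $y_x^\omega$, and $z[n]=\omega(q)[n]$.
  By Lemma~\ref{lem:omega}, the tail therefore determines a word $y'_z$ of length $P$ such that $v$ is a suffix of a power of $y'_z$.
  Take the tree of all prefixes of $S(L)$ of length at most $2J$, which accepts the short words, and one accepting path for each tail.
  Add a cycle labeled $y_x$ for every matched head $x$, and a cycle labeled $y'_z$ for every matched tail $z$.
  In every word $xvz$, the head or the tail is matched, and we read $v$ on the corresponding cycle.
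  To this end, add $\varepsilon$-transitions from the node $x$ to the state where $v$ starts, and from the state where $v$ ends to the path for $z$.
  The cycle of a head is entered in only one way, and the cycle of a tail is left in only one way.
  Thus every word accepted through a cycle arises from a word of $S(L)$ by inserting or deleting copies of $y_x$ after the head, and it lies in $S(L)$ by Lemma~\ref{lem:pump}(b).
  The $\varepsilon$-transitions can be removed without adding states.

  It remains to bound $\nu P$.
  For each edge of the matching, choose a word with this head and tail and of length at least $2J+n$.
  At distance at least $J$ from both ends, a normal run of this word visits a component $K$ of $G$ that contains a cycle.
  We assign the word to one such $K$.

  Fix $K$, its period $d$, and a state $q\in K$.
  Let $w_1,\dots,w_N$ be the words assigned to $K$, in increasing order of their heads.
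  By Lemma~\ref{lem:pump}, we may insert closed tight paths of length divisible by $P$ into the middle of their runs.
  So we may assume that $w_j=u_jv_j$ with $\abs{u_j},\abs{v_j}\ge J$ and that the run is in $q$ after $u_j$.
  For large multiples $s$ of $d$, the word $\omega(q)[s]$ labels a closed tight path at $q$.
  For large multiples $s$ of $P$, we have $u_j\,\omega(q)[s]\,v_j\in S(L)$.
  Put $e_j=\abs{u_j}$ and $f_j=\abs{v_j}$ in $\Z_d$.

  For every large multiple $s$ of $d$, the word $\omega(q)[s]\,v_j$ is a suffix of a word of $S(L)$, read from $q$.
  It is therefore the smallest word of its length accepted from $q$.
  If $f_j=f_l$, we can make two such words equally long, so $w_j$ and $w_l$ have the same tail and $j=l$.
  Next, suppose that $e_i+f_l=e_j+f_j$ with $i<j$.
  For a large multiple $s$ of $P$, some word $u_i\,\omega(q)[s']\,v_l\in L$ then has the same length as $u_j\,\omega(q)[s]\,v_j\in S(L)$.
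  It has a smaller head, which is impossible.
  Thus the hypothesis of Lemma~\ref{lem:rs} holds.

  Let $0<\epsilon<1$.
  We have $N\le\epsilon d$ if $d\ge d_0$, and $N\le d$ in any case.
  If the periods below $d_0$ sum to at most $\epsilon n$, then $\nu\le2\epsilon n$.
  Otherwise $P\le d_0!\,g(\lfloor(1-\epsilon)n\rfloor)=o(g(n))$.
  In both cases, $\nu P\le2\epsilon n\,g(n)$ for large $n$.
\end{proof}

The saving is never large.
We prove this with a construction that is slightly more general than needed here, because it is used again in Section~\ref{sec:successors}.
Call a set $Y$ of integers \emph{$s$-splittable} if it can be partitioned into $s$ classes, some of them possibly empty, such that $2b-b'\notin Y$ whenever $b\ne b'$ lie in the same class.
A set is $1$-splittable exactly if it contains no three-term arithmetic progression.

\begin{lemma}\label{lem:programs}
  Let $Y\subseteq[0,M)$ be nonempty and $s$-splittable, let $\Lambda\ge1$, and let $H=s\Lambda$.
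  Then there are sets $X^*\subseteq X\subseteq[1,60HM\Lambda]$ with $\abs{X^*}=H\Lambda\abs{Y}$, and $H^2$ lists of integers from $[0,30HM]$, called \emph{programs}, with the following properties.
  \begin{enumerate}[label=(\alph*)]
    \item Each program consists of two integers followed by one of $s$ fixed lists. These $s$ lists have total length $\abs{Y}$.
    \item For each $\xi\in X^*$, there are a program $(e_1,e_2,\dots)$ and an index $j\ge3$ such that $\xi$ is the only element of $X^*$ with $e_j+\xi\notin\{e_1,\dots,e_{j-1}\}+X$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  We first work in $\Z^4$.
  Let $Y_1,\dots,Y_s$ be the classes, and fix a bijection $\sigma$ from $[1,s]\times[0,\Lambda)$ to $[0,H)$.
  Put $X^*=[0,H)\times Y\times\{0\}\times[0,\Lambda)$.
  The set $X$ consists of $X^*$ and the following points, where $y\in[0,2M)$ and $\beta\in[0,\Lambda)$:
  \begin{itemize}
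    \item all $(c,y,1,\beta)$ with $0<\abs{c}<H$;
    \item all $(\sigma(\kappa,\beta_0),y,2,\beta)$, except those with $\beta=\beta_0$ and $y/2\in Y_\kappa$.
  \end{itemize}
  For each $c_0\in[0,H)$, $\kappa\in[1,s]$ and $\beta_0\in[0,\Lambda)$, there is one program.
  It consists of
  \[
    e_1=(c_0,0,-1,0),\qquad e_2=(c_0-\sigma(\kappa,\beta_0),0,-2,0),
  \]
  followed by the points $(0,b,0,0)$ with $b\in Y_\kappa$ in increasing order.

  Let $\xi=(c_0,b,0,\beta_0)$ with $b\in Y_\kappa$, and take $e_j=(0,b,0,0)$ in this program.
  For $\xi'=(c,y,0,\beta)\in X^*$, the point $e_j+\xi'$ avoids $e_1+X$ exactly if $c=c_0$.
  In that case, it avoids $e_2+X$ exactly if $\beta=\beta_0$ and $y+b=2b'$ for some $b'\in Y_\kappa$.
  Since $y=2b'-b\in Y$, this forces $b'=b$ and $\xi'=\xi$.
  Moreover, $e_j+\xi$ avoids $(0,b',0,0)+X$ for all $b'\in Y_\kappa\setminus\{b\}$, because $2b-b'\notin Y$.
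  This proves (b) in $\Z^4$.

  Every sum $(c,y,z,\beta)$ of a program element and a point of $X$ satisfies $\abs{c}<2H$, $0\le y<3M$ and $\abs{z}\le2$.
  The linear map $(c,y,z,\beta)\mapsto c+4H(y+3M(z+5\beta))$ is injective on such points.
  Apply it, and then add $1$ to the elements of $X$ and $25HM$ to the program elements.
\end{proof}

We turn these programs into a binary cycle automaton $\G$.
Let $d_1,\dots,d_k$ be some or all of the standard moduli, and let $I$ be a nonempty set of indices whose moduli are primes greater than $90HM\Lambda$.
Assume that $HM=\Oh(\rho)$.
Put $X_i=X$ for $i\in I$, and $X_i=\Z_{d_i}\setminus\{0\}$ for $i\notin I$.
For every program $(e_1,e_2,\dots)$, the automaton has an auxiliary state, its \emph{root}, with the following entries in the following order.
First comes one entry of phase $0$ into each cycle $i\notin I$.
Then, for $j=1,2,\dots$ in turn, comes one entry of phase $e_j$ into each cycle $i\in I$.

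This can be done with
\begin{equation}\label{eq:aux}
  \Oh(k+HM+H^2\log n)
\end{equation}
auxiliary states.
Let $\delta=\lceil\log_2n\rceil$.
A \emph{selector} for a list of $h\le n$ states is a binary tree with $\Oh(h+\log n)$ states in which the $j$-th smallest word of length $\delta$ leads to the $j$-th state of the list.
Take a path $c_{30HM}\xrightarrow{0}\cdots\xrightarrow{0}c_0$, where $c_0$ starts a selector leading into the cycles of $I$.
A root starts a selector for three further selectors.
The first of them leads into the cycles outside $I$, and it is shared by all programs.
The second leads to $c_{e_1}$ and $c_{e_2}$.
The third leads to $c_{e_3},c_{e_4},\dots$, and only $s$ such selectors are needed.
An entry that joins the path at $c_e$ has length $3\delta+e$, so the targets in the cycles can be chosen to give the required phases.
All entries are shorter than~$n$.

For $i\in I$ and $\xi\in X^*$, fix a program and an index $j$ as in Lemma~\ref{lem:programs}(b).
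Consider the entry from its root into cycle $i$ that belongs to $e_j$.
A \emph{witness} for $(i,\xi)$ is a continuation of this entry whose length $\ell\ge n$ satisfies
\[
  \ell\equiv e_j+\xi\pmod{d_i}\qquad\text{and}\qquad\ell\equiv0\pmod{d_{i'}}\quad\text{for all $i'\ne i$}.
\]
For $i'\in I$, all sums of a program element and an element of $X$ lie strictly between $0$ and $d_{i'}$.
Hence no earlier entry covers $\ell$.
So a witness ends in $(i,\xi)$, and it is the smallest word of its length accepted from the root.
We call any word, accepted or not, \emph{low} for a state if no smaller word of the same length is accepted from that state.

\begin{lemma}\label{lem:separate}
  The witnesses in $\G$ have the following properties.
  \begin{enumerate}[label=(\alph*)]
    \item Let $uyv$ be a witness with root $r$ and $\abs{u}\ge n$.
      If $uy^hv$ is low for $r$ for all $h\ge1$, then $P$ divides $\abs{y}$.
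    \item For $a\in\{1,2\}$, let $u_ay_av_a$ be a witness for $(i_a,\xi_a)$ with root $r_a$, where $\abs{u_a}\ge n$ and $\abs{y_a}$ is a positive multiple of $P$.
      If all words of $u_a\{y_1,y_2\}^*v_b$ are low for $r_a$, for all $a,b\in\{1,2\}$, then $(i_1,\xi_1)=(i_2,\xi_2)$.
  \end{enumerate}
\end{lemma}
\begin{proof}
  If a low word of length at least $n$ begins with an entry, then no earlier entry covers its length.
  In (a), this applies to the lengths $\abs{uyv}+h\abs{y}$ for all $h\ge0$.
  For $i\notin I$, an earlier entry covers all nonzero residues modulo $d_i$, so $d_i$ divides $\abs{y}$.
  For $i\in I$, the earlier entry of phase $e_1$ covers some residue modulo the prime $d_i$, so again $d_i$ divides $\abs{y}$.

  In (b), let $z_1$ and $z_2$ be nonempty powers of $y_1$ and $y_2$ of equal length.
  The word $z_a$ labels a closed path at $r_a\cdot u_a$.
  Since $u_1z_1v_1$ is accepted from $r_1$ and $u_1z_2v_1$ is low, we have $z_2\le z_1$.
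  By symmetry, $z_1=z_2$.
  The label of a nonempty closed path at $(i,j)$ is a power of a rotation of $01^{d_i-1}$, and it determines $i$ and $j$.
  Thus $r_1\cdot u_1=r_2\cdot u_2$ and $i_1=i_2$.
  Now $u_1v_2$ continues the entry of the first witness and ends in $(i_1,\xi_2)$.
  If that entry belongs to $e_j$, the length of $u_1v_2$ is congruent to $e_j+\xi_2$ modulo $d_{i_1}$.
  As this word is low, $e_j+\xi_2\notin\{e_1,\dots,e_{j-1}\}+X$, and therefore $\xi_2=\xi_1$.
\end{proof}

\begin{theorem}\label{thm:nfa-lower}
  There are DFA with $n$ states and two letters for which every NFA recognizing $S(L)$ has at least $n\,g(n)\,e^{-\Oh(\sqrt{\log n})}$ states.
\end{theorem}
\begin{proof}
  Let $M=\lfloor\rho\rfloor$.
  By Behrend's theorem~\cite{Behrend46}, there is a $1$-splittable set $Y\subseteq[0,M)$ with $\abs{Y}\ge Me^{-\Oh(\sqrt{\log M})}$.
  Build $\G$ from all standard moduli and the set $I$ defined with them, using $s=\Lambda=1$.
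  It has $\Oh(\rho)$ auxiliary states and a single root, which we make initial.

  Consider an NFA for $S(L)$.
  For each $(i,\xi)\in I\times X^*$, take a long witness, an accepting run of it, and a cycle in this run that starts after the first $n$ letters.
  All words of $S(L)$ are low for the root.
  By Lemma~\ref{lem:separate}(a), the cycle therefore has at least $P$ states, and repeating it gives further witnesses.
  If two of these cycles share a state, traverse each of them twice and cut both runs at the shared state.
  Lemma~\ref{lem:separate}(b) then shows that they belong to the same pair $(i,\xi)$.
  So the NFA has at least $\abs{I}\,\abs{Y}\,P\ge\rho^2g(n)\,e^{-\Oh(\sqrt{\log n})}$ states, and $\rho^2=n/\log n$.
\end{proof}

We collect the results of this section.
Reversing the order of the alphabet exchanges $S(L)$ and $B(L)$, so they apply to both languages.

\begin{corollary}
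  Let $L$ range over the languages recognized by DFA, or by NFA, with $n$ states.
  The worst-case size of a smallest DFA for $S(L)$ or for $B(L)$ is $(1+o(1))\,n\,g(n)$.
  Over each fixed alphabet with at least two letters, it is $\Theta(n\,g(n))$.
  In both settings, the worst-case size of a smallest NFA is $o(n\,g(n))$ and at least $n\,g(n)\,e^{-\Oh(\sqrt{\log n})}$.
\end{corollary}

\section{The State Complexity of Computing Successors}
\label{sec:successors}

After the first position at which a word differs from its successor, a transducer has to check that the rest of the input cannot be increased, and it has to write a smallest possible rest of the output.
Both tasks can be done letter by letter if the remaining length is known.
By Lemma~\ref{lem:paths}, one counter holds all the information needed about this length.

\begin{theorem}\label{thm:succ-upper}
  If $L$ is recognized by a DFA with $n$ states, then $L$-successors are computed by an unambiguous transducer with at most $(n^2+n)(g(n)+n^2)$ states.
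\end{theorem}
\begin{proof}
  Let $q_0$ be the initial state of the DFA, and let $P\le g(n)$ be the value of $\per$ for its transition graph.
  Let $R_m$ be the set of states from which some word of length $m$ is accepted.
  Identify two integers $m,m'\ge n^2$ if they are congruent modulo $P$, and write $[m]$ for the class of $m\ge0$.
  There are $P+n^2$ classes.
  The class $[m]$ determines $[m+1]$, and by Lemma~\ref{lem:paths}(a) it determines $R_m$.

  The main states of the transducer are the triples $\langle p,q,[m]\rangle$ with $q\in R_m$.
  Those with $m=0$ are the final states.
  For every $m\ge0$ and $q\in R_{m+1}$, there is a transition
  \[
    \langle p,q,[m+1]\rangle\xrightarrow{a\mid b}\langle p\cdot a,q\cdot b,[m]\rangle
  \]
  reading $a$ and writing $b$, provided that no letter $c>a$ satisfies $p\cdot c\in R_m$ and that $b$ is the smallest letter with $q\cdot b\in R_m$.
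  On a path to a final state, the classes are determined from right to left.
  By induction on $\abs{v}$, an input $v$ is therefore accepted from $\langle p,q,[m]\rangle$ exactly if $\abs{v}\in[m]$ and no larger word of length $\abs{v}$ is accepted from $p$.
  The accepting path is unique, and it writes the smallest word of length $\abs{v}$ that is accepted from $q$.

  There are two ways to reach the main states from the initial state $\iota$.
  In the first, an empty transition leads to the state $q_0$ of a copy of the DFA, which writes each letter that it reads.
  The copy is left by the transitions
  \[
    q\xrightarrow{a\mid b}\langle q\cdot a,q\cdot b,[m]\rangle,
  \]
  where $b$ is the smallest letter with $b>a$ and $q\cdot b\in R_m$.
  An accepting run of this kind maps $uav$ to some $ubv'\in L$ with $\abs{v}=\abs{v'}$.
  Its conditions say precisely that no word of $L$ lies strictly between the two.
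  So an input has such a run exactly if its successor has the same length, and the run is then unique.

  For the second way, suppose that $L$ has a word longer than $m$.
  Let $m+h$ be the least length of such a word, so that $1\le h\le n$ by~\eqref{eq:gap}.
  Let $x$ consist of the first $h$ letters of the smallest word of $L$ of that length.
  Both $h$ and $x$ are determined by $R_m,R_{m+1},\dots$, and hence by $[m]$.
  For each such class, add a path of length $h$ from $\iota$ to $\langle q_0,q_0\cdot x,[m]\rangle$ that reads nothing and writes $x$.
  An input is accepted in this way exactly if its successor is longer than itself.
  The run is then unique and writes the successor.

  In total, there are at most $(n^2+n-1)(P+n^2)+n+1$ states.
\end{proof}

The lower bounds hold for all transducers, including ambiguous ones.
As in~\cite{FS20}, we pump a cycle of an accepting run.

\begin{lemma}\label{lem:loop}
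  Let a transducer with $N$ states compute the successors of a regular language, and let it map $w$ to $w'$, where $\abs{w}=\abs{w'}\ge2t+3N$.
  Then some accepting run for this pair contains a cycle that reads and writes the same positive number of letters and involves neither the first $t$ nor the last $t$ letters of $w$ or $w'$.
\end{lemma}
\begin{proof}
  Take a shortest accepting run for the pair.
  By~\eqref{eq:gap}, each closed part of it reads as many letters as it writes, because it can be repeated at will.
  By minimality, this number is positive for every cycle in the run.
  Removing closed parts from a prefix of the run leaves fewer than $N$ transitions.
  So at any time, the numbers of letters read and written differ by less than $N$.
  Any cycle in the part of the run that reads the positions $t+N+1,\dots,t+2N$ now has the required properties, and this part is long enough to contain one.
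\end{proof}

\begin{theorem}\label{thm:succ-lower}
  There are DFA with $n$ states for which every transducer computing $L$-successors has at least $(1-o(1))\,n^2g(n)$ states.
\end{theorem}
\begin{proof}
  Let $P=g(n-3)=d_1\cdots d_k$ be the factorization into prime powers.
  The DFA has an initial state $q_0$, a single final state $f$, a dead state, and the states $(i,j)$ with $j\in\Z_{d_i}$.
  A letter $a$ leads from $(i,j)$ to $(i,j+1)$.
  Let $V$ be the set of all $(i,j)$ with $j\ne0$, so that $\abs{V}\sim n$ by Lemma~\ref{lem:landau}(a).
  For each $p\in V$, a separate letter $e_p$ leads from $p$ to $f$.
  For each $(p,q)\in V^2$, the alphabet has a separate block of consecutive letters
  \[
    \alpha_{pq}<\gamma_{pq,1}<\dots<\gamma_{pq,k}<\beta_{pq},
  \]
  which lead from $q_0$ to $p,(1,0),\dots,(k,0),q$, respectively.

  A word of length $m+1$ is accepted from $(i,0)$ exactly if $d_i$ does not divide $m$.
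  If $P$ divides $m$, then $a^me_p$ is the only word of length $m+1$ accepted from $p\in V$.
  In that case, the successor of $\alpha_{pq}a^me_p$ is $\beta_{pq}a^me_q$.
  Conversely, suppose that the successor of $\alpha_{pq}a^me_{p'}$ is $\beta_{pq}a^{m'}e_{q'}$.
  We claim that
  \begin{equation}\label{eq:mix}
    m=m',\qquad P\mid m,\qquad q'=q,\qquad e_p\le e_{p'}.
  \end{equation}
  We have $m'\ge m$.
  So no word of $L$ of length $m'+2$ begins with a letter $\gamma_{pq,i}$, which gives $P\mid m'$ and $q'=q$.
  The word $\alpha_{pq}a^{m'}e_p\in L$ is smaller than the output, so it is not larger than the input.
  This proves~\eqref{eq:mix}.

  For each $(p,q)$, apply Lemma~\ref{lem:loop} with $t=1$ to the input $\alpha_{pq}a^me_p$, where $m$ is a large multiple of $P$.
  We obtain a cycle that reads and writes $a^r$ for some $r\ge1$.
  Repeating it and using~\eqref{eq:mix} shows that $P$ divides $r$, so the cycle has at least $P$ states.
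  If the cycles for $(p,q)$ and $(p',q')$ share a state, we can combine the beginning of either run with the end of the other.
  Then~\eqref{eq:mix} yields $q=q'$ and $e_p\le e_{p'}\le e_p$, so the two pairs are equal.
  Hence there are at least $\abs{V}^2P\sim n^2g(n)$ states.
\end{proof}

Over a binary alphabet, the initial state cannot offer a separate choice for each of $n^2$ pairs.
We use the programs of Lemma~\ref{lem:programs} instead.
To lose only a constant factor, we need splittable sets of positive density.
We obtain them by adapting the thick sphere construction of Alon, Moitra and Sudakov~\cite{AlonMS13} to the integers.

\begin{lemma}\label{lem:shell}
  For every sufficiently large power $M$ of $2^{64}$, there is a $\lfloor M^{1/8}\rfloor$-splittable set $Y\subseteq[0,M)$ with $\abs{Y}\ge M/2$.
\end{lemma}
\begin{proof}
  Let $c=2^{64}$ and $M=c^d$.
  Identify each integer in $[0,M)$ with its vector of $d$ digits in base $c$.
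  Let $\mu$ be the mean of the squared Euclidean norm $\lVert b\rVert^2$ over these vectors, and put $w=c^2\sqrt d$.
  Let $Y$ consist of all $b$ with $\mu-w\le\lVert b\rVert^2\le\mu+w$.
  Chebyshev's inequality gives $\abs{Y}\ge M/2$.

  Partition $[0,c)$ into $128$ cells, namely the sets $[2^j-1,2^{j+1}-2]\cap[0,c/2)$ for $0\le j<64$ and their images under $a\mapsto c-1-a$.
  If $a$ and $a'$ lie in the same cell, then $2a-a'\in[0,c)$.
  Next, say that distinct $b,b'\in Y$ are \emph{close} if $\lVert b-b'\rVert^2\le2w$.
  Close vectors differ in $\Oh(\sqrt d)$ digits, so each vector is close to only $2^{o(d)}$ others.
  We can therefore color $Y$ greedily with $2^{o(d)}$ colors such that close vectors have different colors.

  Put two elements of $Y$ in the same class if they have the same color and their corresponding digits lie in the same cells.
  There are at most $2^{7d+o(d)}\le M^{1/8}$ classes.
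  For $b\ne b'$ in one class, the integer $2b-b'$ is computed without carries, and
  \[
    \lVert2b-b'\rVert^2=2\lVert b\rVert^2-\lVert b'\rVert^2+2\lVert b-b'\rVert^2>\mu-3w+4w=\mu+w.
  \]
  Hence $2b-b'\notin Y$.
\end{proof}

\begin{theorem}\label{thm:succ-binary}
  There are DFA with $n$ states and two letters for which every transducer computing $L$-successors has $\Omega(n^2g(n))$ states.
\end{theorem}
\begin{proof}
  Let $M$ be the largest power of $2^{64}$ not exceeding $\rho^{6/7}$, and put
  \[
    \Lambda=\lfloor\log n\rfloor,\qquad s=\lfloor\rho/(400M\Lambda)\rfloor,\qquad H=s\Lambda.
  \]
  Since $s\ge M^{1/8}$, the set $Y$ of Lemma~\ref{lem:shell} is $s$-splittable.
  We have $H=\Theta(\rho^{1/7})$, $HM=\Theta(\rho)$ and $90HM\Lambda<\lambda/4$.
  Lemma~\ref{lem:programs} gives $\abs{X^*}=\Omega(\lambda)$.

  Take the standard moduli, and split $I$ into two parts $I_0$ and $I_1$ whose sizes differ by at most one.
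  We build two copies of the construction $\G$.
  The automaton $\G_0$ uses only the moduli indexed by $I_0$, with $I_0$ in the role of $I$.
  The automaton $\G_1$ uses all other moduli, with $I_1$ in the role of $I$.
  The products $P_0$ and $P_1$ of their moduli are coprime, and $P_0P_1=P$.
  In $\G_0$, exchange the letters $0$ and $1$.
  Its witnesses then become largest words, and Lemma~\ref{lem:separate} holds with ``low'' replaced by ``high'', which is defined with the order reversed.

  The initial state of our DFA starts a selector for $H^4$ new states, one for each pair $(r_0,r_1)$ of a root of $\G_0$ and a root of $\G_1$.
  From such a state, the letter $0$ leads to $r_0$ and the letter $1$ leads to $r_1$.
  By~\eqref{eq:aux} and $H^4=o(\rho)$, there are $\Oh(\rho)$ auxiliary states in total.
  If the word $x$ selects $(r_0,r_1)$, the definition of successors gives the following implication:
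  \begin{equation}\label{eq:highlow}
    \text{if $x1v'$ is the successor of $x0v$, then $v$ is high for $r_0$ and $v'$ is low for $r_1$.}
  \end{equation}

  Fix a tuple $(i_0,\xi_0,i_1,\xi_1)\in I_0\times X^*\times I_1\times X^*$.
  By the Chinese remainder theorem, there are arbitrarily long witnesses $w$ for $(i_0,\xi_0)$ and $w'$ for $(i_1,\xi_1)$ with $\abs{w}=\abs{w'}$.
  Let $x$ select their roots.
  Then $x1w'$ is the successor of $x0w\in L$.
  Apply Lemma~\ref{lem:loop} to this pair with $t=n+\delta+1$.
  By~\eqref{eq:highlow}, repeating the resulting cycle gives high words on the input side and low words on the output side.
  Lemma~\ref{lem:separate}(a), applied on both sides, shows that the number of letters read on the cycle is divisible by $P_0$ and by $P_1$.
  So the cycle has at least $P$ states, and repeating it gives witnesses on both sides.

  Suppose that the cycles of two tuples share a state.
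  Traverse each of them twice and cut both runs at the shared state.
  The beginning of either run, followed by any sequence of the two cycles and by the end of either run, is again an accepting run.
  By~\eqref{eq:highlow}, the hypothesis of Lemma~\ref{lem:separate}(b) holds on both sides, so the two tuples are equal.
  The number of states is therefore at least
  \[
    \abs{I_0}\,\abs{I_1}\,\abs{X^*}^2P=\Omega(\rho^2\lambda^2g(n))=\Omega(n^2g(n)).\qedhere
  \]
\end{proof}

Theorems~\ref{thm:succ-upper}, \ref{thm:succ-lower} and~\ref{thm:succ-binary} together give the main result of this section.

\begin{corollary}
  Let $L$ range over the languages recognized by DFA with $n$ states.
  The worst-case size of a smallest transducer computing $L$-successors is $(1+o(1))\,n^2g(n)$.
  Over each fixed alphabet with at least two letters, it is $\Theta(n^2g(n))$.
  Both statements hold for unambiguous transducers as well as for arbitrary ones.
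\end{corollary}

\begin{thebibliography}{99}

\bibitem{AckermanS09}
M.~Ackerman and J.~Shallit.
Efficient enumeration of words in regular languages.
\emph{Theoret. Comput. Sci.} 410 (2009), 3461--3470.

\bibitem{AlonMS13}
N.~Alon, A.~Moitra and B.~Sudakov.
Nearly complete graphs decomposable into large induced matchings and their applications.
\emph{J. Eur. Math. Soc.} 15 (2013), 1575--1596. arXiv:1111.0253.

\bibitem{AngrandS10}
P.-Y.~Angrand and J.~Sakarovitch.
Radix enumeration of rational languages.
\emph{RAIRO Theor. Inform. Appl.} 44 (2010), 19--36.

\bibitem{Behrend46}
F.~A.~Behrend.
On sets of integers which contain no three terms in arithmetical progression.
\emph{Proc. Natl. Acad. Sci. USA} 32 (1946), 331--332.

\bibitem{Chrobak86}
M.~Chrobak.
Finite automata and unary languages.
\emph{Theoret. Comput. Sci.} 47 (1986), 149--158.

\bibitem{FS20}
L.~Fleischer and J.~Shallit.
The state complexity of lexicographically smallest words and computing successors.
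arXiv:2003.08249, 2020.

\bibitem{Frougny97}
C.~Frougny.
On the sequentiality of the successor function.
\emph{Inform. and Comput.} 139 (1997), 17--38.

\bibitem{Kim82}
K.~H.~Kim.
\emph{Boolean Matrix Theory and Applications}.
Marcel Dekker, 1982.

\bibitem{Landau03}
E.~Landau.
\"Uber die Maximalordnung der Permutationen gegebenen Grades.
\emph{Arch. Math. Phys.} (3) 5 (1903), 92--103.

\bibitem{Nicolas69}
J.-L.~Nicolas.
Ordre maximal d'un \'el\'ement du groupe $S_n$ des permutations et ``highly composite numbers''.
\emph{Bull. Soc. Math. France} 97 (1969), 129--191.

\bibitem{Nicolas70}
J.-L.~Nicolas.
Ordre maximal d'un \'el\'ement d'un groupe de permutations.
\emph{C. R. Acad. Sci. Paris} 270 (1970), 1473--1476.

\bibitem{RuzsaS78}
I.~Z.~Ruzsa and E.~Szemer\'edi.
Triple systems with no six points carrying three triangles.
In \emph{Combinatorics (Keszthely, 1976)}, Vol.~II, North-Holland, 1978, 939--945.

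\bibitem{Sakarovitch83}
J.~Sakarovitch.
Deux remarques sur un th\'eor\`eme de S.~Eilenberg.
\emph{RAIRO Inform. Th\'eor.} 17 (1983), 23--48.

\bibitem{Schwarz70}
\v{S}.~Schwarz.
On a sharp estimation in the theory of binary relations on a finite set.
\emph{Czechoslovak Math. J.} 20 (1970), 703--714.

\bibitem{Shallit94}
J.~Shallit.
Numeration systems, linear recurrences, and regular sets.
\emph{Inform. and Comput.} 113 (1994), 331--347.

\bibitem{Szemeredi78}
E.~Szemer\'edi.
Regular partitions of graphs.
In \emph{Probl\`emes combinatoires et th\'eorie des graphes (Orsay, 1976)}, CNRS, 1978, 399--401.

\end{thebibliography}

\end{document}
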